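# Series reversion in Calderón's problem via a quadratic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the series reversion theorem of Garde and Hyvönen for Calderón's problem, covering both the continuum model and the smoothened complete electrode model. When the change in the potential is kept as a second unknown, the inverse problem becomes an exact system of degree two. Expansions of all orders then follow from one induction, whose step consists of a single multiplication. Neither the Taylor series of the forward map nor an inverse function theorem is used. The argument also establishes, for every order, the recursion conjectured by Garde and Hyvönen. As a supplement, the same system yields convergence of the series with an explicit radius.

**Keywords:** Calderón problem, electrical impedance tomography, series reversion, quadratic equation.

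**2020 Mathematics Subject Classification:** 35R30, 41A58, 47H14.

## 1. Introduction

Consider the conductivity equation
$$
-\nabla\cdot(A\nabla u)=0
$$
in a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\ge2$. Calderón's problem asks for the coefficient, given the operator $\Lambda(A)$ that sends boundary currents to boundary voltages. The admissible coefficients form the set $L^\infty_+(\Omega)$ of those $A\in L^\infty(\Omega;\mathbb C^{d\times d})$ for which there is $c_A>0$ with
$$
\operatorname{Re}\bigl[(A(x)\xi)\cdot\overline\xi\,\bigr]\ge c_A|\xi|^2
\qquad\text{for all }\xi\in\mathbb C^d\text{ and almost all }x\in\Omega .
$$

Garde and Hyvönen [3, Theorem 6.3] showed that a perturbation $B$ of a known coefficient $A$ has expansions
$$
B=\sum_{j=1}^K F_j+O(\|B\|^{K+1}),\qquad K\in\mathbb N, \tag{1.1}
$$
provided that the linearised problem is boundedly invertible on a subspace containing $B$ (Assumption 4.1 below). The terms $F_j=O(\|B\|^j)$ are computed from $A$ and a projection of $\Lambda(A+B)$. Our purpose is to give a simpler proof of this theorem under the same hypotheses, including the explicit formulas for $F_2$, $F_3$ and $F_4$.

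The idea is to keep the potential as an unknown. Let $N$ be the solution operator for $A$, and let $N+U$ be the one for $A+B$. Subtracting the two weak formulations and applying the inverse of the linearised problem gives
$$
B=F_1-M\bigl(P(B)U\bigr),\qquad U=P(B)N+P(B)U, \tag{1.2}
$$
with known bounded linear maps $M$ and $P$. The only nonlinear term is the product $P(B)U$, and both of its factors are $O(\|B\|)$. If $B$ and $U$ are known to order $K$, the product is therefore known to order $K+1$. By (1.2), so are $B$ and $U$.

The earlier arguments start from the full power series of the forward map. The proof in [3] substitutes a truncation of that series into itself repeatedly. It is written out for $K=4$, and a recursion for general $K$ is conjectured in [3, Remark 6.4]. The same substitution method is carried to third order, for more general parametrisations, in [4]. All orders can be reached through the inverse function theorem for analytic maps between Banach spaces [3, Theorem 6.5 and Remark 6.6], after which the terms still have to be identified. They can also be reached through the theory of the inverse Born series, which goes back to [7, 9] and was applied to Calderón's problem in [2]. The closest result there is due to Hoskins and Schotland [5], whose convergence proof uses a theorem of Harris on Bloch radii of holomorphic maps. Their series has the same terms as (1.1); see Remark 4.4.

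The ingredients of our proof have their own history. The second identity in (1.2) is the resolvent, or Lippmann–Schwinger, identity. In [3] it serves to derive the Taylor series, and in [11] a once-iterated form of it is the basis of an iterative inversion scheme for waves. Treating coefficient and state as joint unknowns is known as the all-at-once approach [8]. Quadratic equations in Banach spaces are a classical subject [1, 10], and the recursion we use is, up to signs, the one proposed in [3]. The contribution here is the observation that this recursion is the expansion of (1.2), which makes the theorem accessible without any theory of analytic maps.

Section 2 puts the two measurement models in a common form, and Section 3 derives the resolvent identity. The main theorem is stated and proved in Section 4. Section 5, which that proof does not need, treats convergence as $K\to\infty$.

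### 1.1. Notational conventions

We write $\mathscr L(X,Y)$ for the bounded linear operators from $X$ to $Y$, and $\mathscr L_{\rm C}(X)$ for the compact operators on $X$. Operators carry their operator norms, and $\|B\|$ is the essential supremum of the spectral norm of $B(x)$. Sesquilinear forms are linear in the first argument. The symbol $O(\|B\|^k)$ denotes a quantity of norm at most $C\|B\|^k$ for all small $B$ under consideration, with $C$ independent of $B$. Empty sums are zero.

## 2. Continuum and electrode models

Each model consists of a Hilbert space $\mathcal Z$ of currents, a Hilbert space $\mathcal H$ of potentials, a compact operator $T:\mathcal H\to\mathcal Z$, and a sesquilinear form $a_A$ on $\mathcal H$. For $B\in L^\infty(\Omega;\mathbb C^{d\times d})$, put
$$
\langle w,v\rangle_B=\int_\Omega (B\nabla w)\cdot\overline{\nabla v}\,\mathrm dx .
$$

**Continuum model (CM).** Let $\Gamma\subseteq\partial\Omega$ be nonempty and relatively open. The space $\mathcal Z$ consists of the functions in $L^2(\Gamma)$ with zero mean. The space $\mathcal H$ consists of those $v\in H^1(\Omega)$ whose trace $Tv$ on $\Gamma$ lies in $\mathcal Z$. By Poincaré's inequality we may use the norm $\|v\|_{\mathcal H}=\|\nabla v\|_{L^2(\Omega)}$. The trace operator $T$ is compact because $\Omega$ is bounded and Lipschitz. We set
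$$
a_A[w,v]=\langle w,v\rangle_A,\qquad p=1/c_A .
$$

**Smoothened complete electrode model (SCEM)** [6]. Let $E_1,\dots,E_m\subset\partial\Omega$, $m\ge2$, be relatively open electrodes with disjoint closures. The contact admittance $\zeta$ is a bounded measurable function on the electrodes with $\operatorname{Re}\zeta\ge0$. We assume that $\operatorname{Re}\zeta\ge c_\zeta>0$ on a nonempty open subset $E_l'$ of each $E_l$.

Now $\mathcal Z$ consists of the vectors in $\mathbb C^m$ with zero mean, and $\mathcal H=(H^1(\Omega)\oplus\mathbb C^m)/\mathbb C$. Thus $v\in\mathcal H$ is a tuple $(v_0,v_1,\dots,v_m)$ modulo a common additive constant. We write $\nabla v=\nabla v_0$, let $Tv$ be $(v_1,\dots,v_m)$ minus its mean, and set
$$
\begin{gathered}
a_A[w,v]=\langle w,v\rangle_A+\sum_{l=1}^m\int_{E_l}\zeta\,(w_0-w_l)\overline{(v_0-v_l)}\,\mathrm dS,\qquad p=1/\min\{c_A,c_\zeta\},\\
\|v\|_{\mathcal H}^2=\|\nabla v_0\|_{L^2(\Omega)}^2+\sum_{l=1}^m\|v_0-v_l\|_{L^2(E_l')}^2 .
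\end{gathered}
$$
This norm is equivalent to the quotient norm. One inequality follows from the trace theorem. For the other, take the representative with $\int_\Omega v_0\,\mathrm dx=0$, and combine the Poincaré and trace inequalities with
$$
|E_l'|^{1/2}|v_l|\le\|v_0-v_l\|_{L^2(E_l')}+\|v_0\|_{L^2(E_l')} .
$$
In particular, $a_A$ and the finite rank operator $T$ are bounded.

**The forward map.** In both models,
$$
\operatorname{Re}a_A[v,v]\ge p^{-1}\|v\|_{\mathcal H}^2,\qquad
|\langle w,v\rangle_B|\le\|B\|\|w\|_{\mathcal H}\|v\|_{\mathcal H}.
$$
The Lax–Milgram lemma therefore defines bounded operators $N(A):\mathcal Z\to\mathcal H$ and $P(B):\mathcal H\to\mathcal H$ by
$$
a_A[N(A)f,v]=\langle f,Tv\rangle_{\mathcal Z},\qquad
a_A[P(B)w,v]=-\langle w,v\rangle_B,\qquad v\in\mathcal H. \tag{2.1}
$$
The map $B\mapsto P(B)$ is linear, and $\|P(B)\|\le p\|B\|$. The first equation in (2.1) is the weak formulation of the model, and the forward map is $\Lambda(A)=TN(A)$.

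From here on the two models need not be distinguished. We fix $A\in L^\infty_+(\Omega)$ and write $N=N(A)$.

## 3. The resolvent identity

If $\|B\|<1/p$, then $\|B\|<c_A$ and hence $A+B\in L^\infty_+(\Omega)$. For such $B$, define
$$
U=U(B)=N(A+B)-N .
$$

**Lemma 3.1.** *The operator $U$ satisfies*
$$
U=P(B)N+P(B)U. \tag{3.1}
$$
*If $\|B\|\le1/(2p)$, then $\|U\|\le2p\|N\|\|B\|$. The Fréchet derivative of $\Lambda$ at $A$ is $D\Lambda(A;B)=TP(B)N$.*

*Proof.* Let $f\in\mathcal Z$ and $u=(N+U)f$. For all $v\in\mathcal H$,
$$
a_A[u,v]+\langle u,v\rangle_B=a_{A+B}[u,v]=\langle f,Tv\rangle_{\mathcal Z}=a_A[Nf,v].
$$
Thus $a_A[Uf,v]=-\langle u,v\rangle_B$, which means $Uf=P(B)u$. This is (3.1). If $p\|B\|\le\frac12$, it gives $\|U\|\le p\|B\|\|N\|+\frac12\|U\|$, and the bound follows. Finally,
$$
\Lambda(A+B)-\Lambda(A)-TP(B)N=TP(B)U=O(\|B\|^2).\qquad\square
$$

## 4. Series reversion

We use the setting of [3, Section 6].

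- $\mathscr P$ is the orthogonal projection of $\mathcal Z$ onto a closed subspace $\mathcal X$. The datum is $\mathscr P\Lambda(A+B)\mathscr P$, regarded as an operator on $\mathcal X$.
- $\mathscr F=\mathscr PD\Lambda(A;\,\cdot\,)\mathscr P$ is the projected derivative.
- $\mathcal W$ is a closed subspace of $L^\infty(\Omega;\mathbb C^{d\times d})$, and $\mathcal Y=\mathscr F(\mathcal W)$.

**Assumption 4.1.** The perturbation $B$ lies in $\mathcal W$, the restriction $\mathscr F|_{\mathcal W}$ is injective, and its range $\mathcal Y$ is a closed complemented subspace of $\mathscr L_{\rm C}(\mathcal X)$.

The assumption provides a bounded projection $Q$ of $\mathscr L_{\rm C}(\mathcal X)$ onto $\mathcal Y$, and $\mathscr F^{-1}:\mathcal Y\to\mathcal W$ is bounded by the open mapping theorem. Since $T$ is compact,
$$
M(V)=\mathscr F^{-1}Q(\mathscr PTV\mathscr P)
$$
defines a bounded linear map $M:\mathscr L(\mathcal Z,\mathcal H)\to\mathcal W$. The linearised reconstruction is
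$$
F_1=\mathscr F^{-1}Q\bigl(\mathscr P\Lambda(A+B)\mathscr P-\mathscr P\Lambda(A)\mathscr P\bigr).
$$
These definitions and the formula for $D\Lambda$ give
$$
M(U)=F_1,\qquad M(P(W)N)=W\quad\text{for }W\in\mathcal W. \tag{4.1}
$$

Starting from $F_1$ and $U_1=P(F_1)N$, define for $j\ge2$
$$
S_j=\sum_{i=1}^{j-1}P(F_i)U_{j-i},\qquad F_j=-M(S_j),\qquad U_j=P(F_j)N+S_j. \tag{4.2}
$$
Each $F_j$ lies in $\mathcal W$ and depends only on $M$, $P$, $N$ and $F_1$.

To state the low order terms as in [3], we introduce the multilinear bracket
$$
[W_1,\dots,W_n]=M\bigl(P(W_1)\cdots P(W_n)N\bigr).
$$
Let $G_k=[F_1,\dots,F_1]$, with $k$ entries, and
$$
\begin{aligned}
L_{k,1}&=[F_1,G_k], & LL_{2,2}&=[F_1,L_{2,1}], & LR_{2,2}&=[F_1,R_{2,1}],\\
R_{k,1}&=[G_k,F_1], & RL_{2,2}&=[L_{2,1},F_1], & RR_{2,2}&=[R_{2,1},F_1],\\
V_{2,2}&=[F_1,F_1,G_2], & C_{2,2}&=[F_1,G_2,F_1], & H_{2,2}&=[G_2,F_1,F_1],\\
G_{2,2}&=[G_2,G_2].
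\end{aligned}
$$

**Theorem 4.2.** *Under Assumption 4.1, for both the CM and the SCEM, $\|F_j\|=O(\|B\|^j)$ for all $j\in\mathbb N$, and*
$$
B=\sum_{j=1}^KF_j+O(\|B\|^{K+1})
$$
*for all $K\in\mathbb N$. Moreover,*
$$
\begin{aligned}
F_2&=-G_2,\\
F_3&=L_{2,1}+R_{2,1}-G_3,\\
F_4&=(L_{3,1}-LL_{2,2}-LR_{2,2})+(R_{3,1}-RL_{2,2}-RR_{2,2})\\
&\qquad-G_{2,2}+V_{2,2}+C_{2,2}+H_{2,2}-G_4 .
\end{aligned}
$$

*Proof.* Put $S=P(B)U$. Applying $M$ to (3.1) and using (4.1) gives $F_1=B+M(S)$. Hence
$$
B=F_1-M(S),\qquad U=P(B)N+S. \tag{4.3}
$$
We prove by induction on $K\ge0$ that
$$
B=\sum_{j=1}^KF_j+O(\|B\|^{K+1}),\qquad U=\sum_{j=1}^KU_j+O(\|B\|^{K+1}). \tag{4.4}
$$
For $K=0$ this is the bound in Lemma 3.1. Suppose that (4.4) holds for the orders $0,\dots,K$. Subtracting consecutive orders shows that $F_j$ and $U_j$ are $O(\|B\|^j)$ for $1\le j\le K$.

Insert (4.4) into $S=P(B)U$. Each remainder is multiplied by a factor that is $O(\|B\|)$, so
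$$
S=\sum_{i,k=1}^KP(F_i)U_k+O(\|B\|^{K+2})=\sum_{j=2}^{K+1}S_j+O(\|B\|^{K+2}).
$$
In the second step, the terms with $i+k\ge K+2$ were moved to the remainder. The first equation in (4.3) now gives the expansion of $B$ of order $K+1$, and the second then gives that of $U$. This completes the induction.

For $j=2,3,4$, the recursion (4.2) reads
$$
\begin{aligned}
F_2&=-[F_1,F_1],\\
F_3&=-[F_1,F_2]-[F_2,F_1]-[F_1,F_1,F_1],\\
F_4&=-[F_1,F_3]-[F_3,F_1]-[F_2,F_2]\\
&\qquad-[F_1,F_1,F_2]-[F_1,F_2,F_1]-[F_2,F_1,F_1]-[F_1,F_1,F_1,F_1].
\end{aligned}
$$
Inserting each formula into the later ones gives the stated expressions, term by term in the order written. $\square$

**Remark 4.3.** The scheme conjectured in [3, Remark 6.4] is $\widetilde P_1=0$ and
$$
\widetilde P_j=\sum_{n=1}^{j-1}P(F_{j-n})\bigl(\widetilde P_n-P(F_n)\bigr),\qquad F_j=M(\widetilde P_jN),\qquad j\ge2 .
$$
The substitution $S_j=-\widetilde P_jN$ and $U_j=(P(F_j)-\widetilde P_j)N$ turns it into (4.2). Theorem 4.2 therefore confirms the conjecture for all $j$.

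**Remark 4.4.** Eliminating the operators $U_j$ from (4.2) gives
$$
F_j=-\sum_{n=2}^j\ \sum_{\substack{i_1+\dots+i_n=j\\ i_1,\dots,i_n\ge1}}[F_{i_1},\dots,F_{i_n}],\qquad j\ge2 .
$$
This is the inverse Born series in the form of [5], so the recursion could also be obtained by regrouping that series. The sum above has $2^{j-1}-1$ terms, whereas $S_j$ has $j-1$.

## 5. Convergence of the series

In [3, Theorem 6.5], the analytic inverse function theorem is used to show that the map
$$
B\mapsto Q\bigl(\mathscr P\Lambda(A+B)\mathscr P-\mathscr P\Lambda(A)\mathscr P\bigr)
$$
has an analytic inverse near the origin. Up to the isomorphism $\mathscr F:\mathcal W\to\mathcal Y$, this map is $\Phi(B)=M(U(B))$, which sends $B$ to $F_1$. We recover this result too, by applying the standard majorant argument for quadratic equations (cf. [10]) to (4.3).

The recursion (4.2) makes sense for an arbitrary starting value $F_1\in\mathcal W$. Set
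$$
\kappa=p\,(1+p\|M\|\|N\|),\qquad \mathcal D=\{F_1\in\mathcal W:\|F_1\|<1/(4\kappa)\}.
$$

**Theorem 5.1.** *Under Assumption 4.1, $\Phi$ maps an open neighbourhood of the origin in $\mathcal W$ bijectively onto $\mathcal D$. Its inverse is the analytic map $F_1\mapsto\sum_{j\ge1}F_j$. If $B\in\mathcal W$, $\|B\|\le1/(6\kappa)$ and $F_1=\Phi(B)$, then $B=\sum_{j\ge1}F_j$ and*
$$
\Bigl\|B-\sum_{j=1}^KF_j\Bigr\|\le12\,(6\kappa)^K\|B\|^{K+1},\qquad K\in\mathbb N. \tag{5.1}
$$

*Proof.* Equip the Banach space $\mathcal W\times\mathscr L(\mathcal Z,\mathcal H)$ with the norm
$$
\|(W,V)\|=\max\Bigl\{\|W\|,\frac{\|V\|}{p\|N\|}\Bigr\}
$$
and the bilinear product
$$
(W,V)\star(W',V')=\bigl(-M(S),\ S-P(M(S))N\bigr),\qquad S=P(W)V'.
$$
Then $\|x\star x'\|\le\kappa\|x\|\|x'\|$. For $x_j=(F_j,U_j)$ we have $\|x_1\|=\|F_1\|$, and (4.2) becomes $x_j=\sum_{i=1}^{j-1}x_i\star x_{j-i}$. By induction,
$$
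\|x_j\|\le\tau_j\kappa^{j-1}\|F_1\|^j, \tag{5.2}
$$
where $\tau_1=1$ and $\tau_j=\sum_{i=1}^{j-1}\tau_i\tau_{j-i}$. These are the Catalan numbers, so $\tau_j\le4^{j-1}$ and $\sum_j\tau_jt^j=\frac12(1-\sqrt{1-4t})<\frac12$ for $0\le t<\frac14$.

For $F_1\in\mathcal D$, the series $x=\sum_jx_j$ thus converges absolutely, and $\|x\|<1/(2\kappa)$. It is analytic in $F_1$, because $x_j$ is a continuous homogeneous polynomial of degree $j$ in $F_1$ satisfying (5.2). Taking the Cauchy product gives
$$
x=x_1+x\star x. \tag{5.3}
$$
Any solution $x'$ of (5.3) satisfies $\|x-x'\|\le\kappa(\|x\|+\|x'\|)\|x-x'\|$. Hence $x$ is the only solution of norm less than $1/(2\kappa)$.

By (4.1), a pair $(B,V)$ solves (5.3) if and only if
$$
V=P(B)N+P(B)V\qquad\text{and}\qquad M(V)=F_1 .
$$
For $\|B\|<1/p$, the first equation has the unique solution $(\mathrm{id}-P(B))^{-1}P(B)N$. This is continuous in $B$ and equals $U(B)$ by Lemma 3.1. The second equation then says that $\Phi(B)=F_1$. Since $1/(2\kappa)<1/p$, each $F_1\in\mathcal D$ therefore has exactly one preimage in the open set
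$$
\mathcal O=\bigl\{B\in\mathcal W:\ \|B\|<1/p,\ \ \|(B,U(B))\|<1/(2\kappa),\ \ \Phi(B)\in\mathcal D\bigr\},
$$
namely $\sum_jF_j$.

Finally, let $\|B\|\le1/(6\kappa)$ and $F_1=\Phi(B)$. Lemma 3.1 and (4.3) give
$$
\|(B,U(B))\|\le2\|B\|,\qquad \|F_1\|\le\|B\|+2\kappa\|B\|^2\le\tfrac43\|B\|.
$$
Thus $q=4\kappa\|F_1\|\le\min\{\frac89,\,6\kappa\|B\|\}$ and $B\in\mathcal O$. By (5.2), the left-hand side of (5.1) is at most $\|F_1\|q^K/(1-q)\le12\|B\|q^K$, which proves (5.1). $\square$
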